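\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\overset{P}{\longrightarrow}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bfseries\large A SHORT PROOF OF ASYMPTOTIC NORMALITY IN HARMONIC
REGRESSION WITH CYCLICALLY DEPENDENT ERRORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivanov, Leonenko, Ruiz-Medina and Zhurakovsky showed that least-squares
estimates of hidden periodicities are consistent and asymptotically normal
when the noise is a function of a cyclically dependent Gaussian process.
We give an elementary proof under the same hypotheses. One explicit
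moving-average representation of the Gaussian process replaces all the
diagram computations.
\end{abstract}

\section{Introduction}

Suppose that a signal is observed in centred stationary noise,
\begin{equation}
x(t)=g(t,\theta)+\eps(t),\qquad 0\le t\le T,  \label{model}
\end{equation}
where $\theta$ is an unknown point of an open set $\Theta\subset\R^q$.
A least-squares estimate (LSE) $\hat\theta_T$ is a random vector that minimizes
\[
Q_T(\tau)=\frac1T\int_0^T[x(t)-g(t,\tau)]^2dt
\]
over the closure of $\Theta$. In the problem of hidden periodicities,
\begin{equation}
g(t,\theta)=\sum_{k=1}^N(A_k\cos\varphi_kt+B_k\sin\varphi_kt),\qquad
\theta=(A_k,B_k,\varphi_k)_{k=1}^N,  \label{trig}
\end{equation}
with $A_k^2+B_k^2>0$ and
$0\le\underline\varphi<\varphi_1<\dots<\varphi_N<\overline\varphi<\infty$.

The classical theory of this model is due to Whittle (1952), Walker (1971,
1973) and Hannan (1973). Ivanov, Leonenko, Ruiz-Medina and Zhurakovsky (2013),
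cited below as ILRZ, treated the noise $\eps=G(\xi)$, where $\xi$ is Gaussian
and its covariance oscillates and decays like a power. Their main result,
Theorem~6, is the asymptotic normality of the LSE for \eqref{trig}. We prove
it as Theorem~\ref{main}, with two misprinted entries of the limit covariance
corrected (Remark~\ref{misprint}). On the way we obtain their consistency
theorem and their two limit theorems for general regression functions.

Two facts about the noise are needed: a law of large numbers for its Fourier
transform, uniform in the frequency, and a central limit theorem for weighted
integrals. ILRZ derive each from the diagram formula, the second by analysing
moments of all orders as in Breuer and Major (1983). They pass to the LSE
through a uniform linearization, a uniqueness theorem and Brouwer's fixed point
theorem. Ivanov, Leonenko, Ruiz-Medina and Savich (2013) obtain a weighted
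central limit theorem from the fourth moment theorems of Nualart and Peccati
(2005) and Peccati and Tudor (2004); see also Nourdin, Peccati and Podolskij
(2011). That route requires multiple Wiener integrals and estimates of
contractions, and it leaves the uniform law to be proved separately.

Here both facts come from one approximation of the noise by processes with a
finite range of dependence. We write $\xi$ as a moving average of white noise,
with an explicit kernel whose \emph{absolute value} still has an
autocorrelation of the right order of decay. The error caused by truncating
this kernel then tends to zero by dominated convergence. Apart from textbook
facts on white noise and Hermite polynomials, we use only Lyapunov's theorem
for independent variables. The passage to the LSE is one Taylor expansion.

The general devices are known. Finitely dependent approximation of Gaussian
processes goes back to Malevich (1969) and Cuzick (1976); see also Berman
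(1992), Kratz and Le\'on (2001) and, for Poisson noise, Kong and Wang (2025).
Scale-mixture decompositions of the covariance $(1+|t|^2)^{-\alpha/2}$ are used
in percolation by Muirhead (2022). The blocking in Section~5 is that of
Bernstein (1927). As in ILRZ and the classical papers, we bound the periodogram
by sample autocovariances and start the consistency proof from
$Q_T(\hat\theta_T)\le Q_T(\theta)$. Expanding the normal equations is also
standard. What we add is the observation that the kernel \eqref{kernel} makes
these devices sufficient for the whole theorem.

Throughout, $K$ denotes constants that do not depend on $T$ or on the
truncation level $n$. A prime denotes transposition, $|\cdot|$ is the Euclidean
norm, $\|\cdot\|_1$ is the norm of $L_1(\R)$, and
\[
\langle u,v\rangle=\frac1T\int_0^Tu(t)\overline{v(t)}\,dt,\qquad
\|u\|^2=\frac1T\int_0^T|u(t)|^2dt .
\]
If $v$ is vector- or matrix-valued, $\langle u,v\rangle$ is taken entrywise.

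\section{Stationary noise with cyclical dependence}

The assumptions on the noise are those of ILRZ.

\medskip
\textbf{A1.} The process $\xi(t)$, $t\in\R$, is real, measurable, centred,
stationary and Gaussian, with covariance function (c.f.)
\[
B(t)=\sum_{j=0}^\kappa D_j\frac{\cos\varkappa_jt}{(1+t^2)^{\alpha_j/2}},\qquad
D_j\ge0,\quad\sum_{j=0}^\kappa D_j=1,\quad\alpha_j>0,\quad
0\le\varkappa_0<\dots<\varkappa_\kappa .
\]

\textbf{A2.} $\eps(t)=G(\xi(t))$, where $G$ is measurable, $EG(\xi(0))=0$ and
$EG^4(\xi(0))<\infty$.

\medskip
\textbf{A3.} In the Hermite expansion $G=\sum_{k\ge1}C_kH_k/k!$, the first
non-zero coefficient is $C_m$.

\medskip
\textbf{A4.} $\alpha m>1$, where $\alpha=\min_j\alpha_j$.

\medskip
Let $U,V$ be jointly normal, with mean $0$, variance $1$ and correlation
$\rho$. Comparing coefficients in $Ee^{aU-a^2/2}e^{bV-b^2/2}=e^{ab\rho}$ gives
$EH_k(U)H_l(V)=\delta_{kl}\,k!\,\rho^k$. Hence
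\begin{equation}
EG(U)G(V)=\Psi(\rho):=\sum_{k\ge1}\frac{C_k^2}{k!}\rho^k .  \label{psi}
\end{equation}
The function $\Psi$ is continuous on $[-1,1]$, and \textbf{A3} gives
$|\Psi(\rho)|\le\Psi(1)|\rho|^m$. In particular the c.f.\ $r(t)=\Psi(B(t))$ of
$\eps$ is integrable under \textbf{A4}.

If a centred stationary process $X$ has an integrable c.f.\ $r_X$, and $w$ is a
bounded real function vanishing outside $[0,T]$, then by the Cauchy--Schwarz
inequality
\begin{equation}
E\Big(\int w(t)X(t)\,dt\Big)^2=\int r_X(u)\int w(t+u)w(t)\,dt\,du
\le\|r_X\|_1\int w^2(t)\,dt .  \label{var}
\end{equation}

On the set $Z$ of pairs $z=(j,s)$, $j\in\{0,\dots,\kappa\}$, $s>0$, consider
the probability measure
$\nu(\{j\}\times ds)=D_js^{\alpha_j/2-1}e^{-s}ds/\Gamma(\alpha_j/2)$. The gamma
integral gives
\begin{equation}
B(t)=\int_Ze^{-st^2}\cos(\varkappa_jt)\,\nu(dz),\qquad
\int_Ze^{-st^2}\nu(dz)\le(1+t^2)^{-\alpha/2}.  \label{mix}
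\end{equation}
So the spectral density $f$ of $\xi$ is a mixture of normal densities. The same
is then true of its convolution powers $f^{(*k)}$, which are therefore positive
everywhere. Under \textbf{A4}, for $k\ge m$, the bound in \eqref{mix} allows
Fourier inversion under the mixture, which gives
$f^{(*k)}(\lambda)=(2\pi)^{-1}\int e^{-i\lambda t}B^k(t)dt$ for all $\lambda$.
Thus $\eps$ has the bounded continuous spectral density
\begin{equation}
f_\eps(\lambda)=\frac1{2\pi}\int_\R e^{-i\lambda t}r(t)\,dt
=\sum_{k\ge m}\frac{C_k^2}{k!}f^{(*k)}(\lambda)>0 .  \label{sd}
\end{equation}

\begin{lemma}\label{approx}
Under \textbf{A1} and \textbf{A2}, the process $\xi$ can be realized together
with measurable processes $\eps_n$, $n\ge1$, each jointly stationary with
$\eps$, so that:
\begin{itemize}
\item[(i)] $E\eps_n(0)=0$, $E\eps_n^4(0)<\infty$, and the restrictions of
$\eps_n$ to sets at mutual distance at least $n$ are independent;
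\item[(ii)] the c.f.\ $r_n$ of $\eps-\eps_n$ satisfies $r_n(0)\to0$ as
$n\to\infty$;
\item[(iii)] if \textbf{A3} and \textbf{A4} also hold, then $\|r_n\|_1\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in\R$ and $z=(j,s)$, put
\begin{equation}
a(y,z)=(4s/\pi)^{1/4}e^{-2sy^2}(\cos\varkappa_jy+\sin\varkappa_jy).
\label{kernel}
\end{equation}
Then
\[
a(y-\tfrac t2,z)\,a(y+\tfrac t2,z)
=(4s/\pi)^{1/2}e^{-4sy^2}\cdot e^{-st^2}(\cos\varkappa_jt+\sin2\varkappa_jy).
\]
The factor before the dot is an even probability density in $y$. So
\eqref{mix} yields
\begin{equation}
\iint a(y-t,z)a(y,z)\,dy\,\nu(dz)=B(t),\qquad
\iint|a(y-t,z)a(y,z)|\,dy\,\nu(dz)\le\frac{2}{(1+t^2)^{\alpha/2}}.  \label{dom}
\end{equation}
In particular $a$ is a unit vector of $L_2(dy\otimes\nu)$. Let
$a_n=\sigma_n^{-1}a\,\mathbf 1_{\{|y|\le n/2\}}$, where $\sigma_n>0$ makes
$a_n$ a unit vector. Then $\sigma_n\uparrow1$ and $a_n\to a$ in $L_2$. With a
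Gaussian white noise $W$ on $(\R\times Z,dy\otimes\nu)$, define
\[
\xi(t)=\int a(y-t,z)\,W(dy,dz),\qquad
\xi_n(t)=\int a_n(y-t,z)\,W(dy,dz),\qquad\eps_n(t)=G(\xi_n(t)).
\]
The processes $\xi$ and $\xi_n$ are jointly stationary and mean-square
continuous, and we take measurable versions. By \eqref{dom}, $\xi$ has c.f.\
$B$. The variable $\xi_n(t)$ is standard normal and depends only on the
restriction of $W$ to $(t-n/2,t+n/2)\times Z$. This proves (i).

Put $\beta_n(t)=E\xi_n(t)\xi(0)$ and $\gamma_n(t)=E\xi_n(t)\xi_n(0)$. By
\eqref{psi},
\begin{equation}
r_n(t)=\Psi(B(t))-\Psi(\beta_n(t))-\Psi(\beta_n(-t))+\Psi(\gamma_n(t)).
\label{rn}
\end{equation}
Since $a_n\to a$ in $L_2$, both $\beta_n$ and $\gamma_n$ tend pointwise to the
even function $B$. Hence $r_n(t)\to0$ for each $t$, which includes (ii).
Since $|a_n|\le|a|/\sigma_1$, the inequality in \eqref{dom} bounds the modulus
of each argument of $\Psi$ in \eqref{rn} by $K(1+t^2)^{-\alpha/2}$. Therefore
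$|r_n(t)|\le K(1+t^2)^{-\alpha m/2}$, and dominated convergence gives (iii).
\end{proof}

Lemma~\ref{approx} is used only to prove Lemma~\ref{unif} and
Theorem~\ref{clt}. These concern the law of $\eps$ in $L_2[0,T]$, which is
determined by $B$ and $G$. We may therefore prove them for the realization just
constructed.

\section{Consistency}

For the function \eqref{trig} the LSE is understood, as in ILRZ, in the sense of
Walker. Let $S_T$ be a non-decreasing family of open subsets of
$\{\phi\in\R^N:\underline\varphi<\phi_1<\dots<\phi_N<\overline\varphi\}$ that
contain the true frequency vector and satisfy
\begin{equation}
\inf_{\phi\in S_T}T\min(\phi_1,\ \phi_2-\phi_1,\ \dots,\ \phi_N-\phi_{N-1})
\longrightarrow\infty,\qquad T\to\infty .  \label{walker}
\end{equation}
The estimate $\hat\theta_T=(\hat A_k,\hat B_k,\hat\varphi_k)_{k=1}^N$ minimizes
$Q_T$ over all real amplitudes and all frequency vectors in the closure of
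$S_T$. We omit the index $T$ from its components.

\begin{theorem}\label{cons}
If \textbf{A1} and \textbf{A2} hold, then, as $T\to\infty$,
\[
\hat A_k\toP A_k,\qquad\hat B_k\toP B_k,\qquad
T(\hat\varphi_k-\varphi_k)\toP0,\qquad k=1,\dots,N.
\]
\end{theorem}

The noise enters the proof through the following lemma. Write
$e_\lambda(t)=e^{i\lambda t}$ and
$\eta_T(X)=\sup_{\lambda\in\R}|\langle X,e_\lambda\rangle|$.

\begin{lemma}\label{unif}
If \textbf{A1} and \textbf{A2} hold, then $E\eta_T^2(\eps)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Fix $n$. Expanding $|\langle\eps_n,e_\lambda\rangle|^2$ as a double integral,
we get
\[
\eta_T^2(\eps_n)\le\frac2{T^2}\int_0^T|U(u)|\,du,\qquad
U(u)=\int_0^{T-u}\eps_n(t)\eps_n(t+u)\,dt .
\]
For $u\le n$ we use $E|U(u)|\le TE\eps_n^2(0)$. If $u>n$ and $|t-s|>n$, the
earliest of the times $t,s,t+u,s+u$ is more than $n$ away from the other three,
so $E\eps_n(t)\eps_n(t+u)\eps_n(s)\eps_n(s+u)=0$. Thus
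$EU^2(u)\le2nTE\eps_n^4(0)$ for $u>n$. It follows that
$E\eta_T^2(\eps_n)=O(T^{-1/2})$.

Now $\eta_T(\eps)\le\eta_T(\eps_n)+\|\eps-\eps_n\|$ and
$E\|\eps-\eps_n\|^2=r_n(0)$. Hence $\limsup_TE\eta_T^2(\eps)\le r_n(0)$, and we
let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
Put $c_{\pm k}=(A_k\mp iB_k)/2$ and $\varphi_{-k}=-\varphi_k$, and do the same
for the estimates. With indices running over $\pm1,\dots,\pm N$, the true and
fitted signals are $g=\sum c_ke_{\varphi_k}$ and
$\hat g=\sum\hat c_ke_{\hat\varphi_k}$. We have
\[
\langle e_\lambda,e_\mu\rangle=\chi(T(\lambda-\mu)),\qquad
\chi(y)=\int_0^1e^{iys}ds,
\]
where $\chi(0)=1$, $|\chi(y)|<1$ for $y\ne0$, and $\chi(\pm\infty)=0$.

Let $\Delta_T=\|\hat g-g\|$. By \eqref{walker}, the Gram matrix of the functions
$e_{\hat\varphi_k}$ tends to the identity, uniformly over admissible
frequencies. So for large $T$,
\begin{equation}
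\sum|\hat c_k|\le K\|\hat g\|\le K(1+\Delta_T).  \label{coef}
\end{equation}
The inequality $Q_T(\hat\theta_T)\le Q_T(\theta)$ now gives
\[
\Delta_T^2\le2\langle\eps,\hat g-g\rangle
\le2\eta_T(\eps)\sum(|\hat c_k|+|c_k|)\le K\eta_T(\eps)(1+\Delta_T),
\]
and $\Delta_T\toP0$ by Lemma~\ref{unif}.

It remains to prove a deterministic statement: along any sequence $T\to\infty$
and any admissible parameter values with $\Delta_T\to0$, we have
$\hat c_k\to c_k$ and $T(\hat\varphi_k-\varphi_k)\to0$. By \eqref{coef} and
compactness, it is enough to consider subsequences along which all the limits
\[
c_j^*=\lim\hat c_j\in\mathbb C,\qquad
y_{jk}=\lim T(\hat\varphi_j-\varphi_k)\in[-\infty,\infty]
\]
exist. By \eqref{walker}, the matrix $(y_{jk})$ has at most one finite entry in
each row and each column. The inner products of $\hat g-g$ with $e_{\varphi_k}$
and with $e_{\hat\varphi_j}$ tend to zero, so
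\[
c_k=\sum_jc_j^*\chi(y_{jk}),\qquad c_j^*=\sum_kc_k\overline{\chi(y_{jk})}.
\]
Since $c_k\ne0$, every column has a finite entry, and the finite entries define
a permutation. Both lists of frequencies are increasing, so this permutation is
the identity. The two equations then give $c_k=c_k|\chi(y_{kk})|^2$. Hence
$y_{kk}=0$ and $c_k^*=c_k$.
\end{proof}

\section{Linearization}

In this section $g$ is a general regression function. Given non-random
invertible $q\times q$ matrices $L_T$, put
\[
h(t,v)=g(t,\theta+L_Tv),\qquad\hat v_T=L_T^{-1}(\hat\theta_T-\theta).
\]
We write $h(v)=h(\cdot,v)$, and $\nabla h$, $\nabla^2h$ for the gradient and
Hessian in $v$. With $w_T(t)=\nabla h(t,0)$, let
\begin{equation}
\zeta_T=\frac1{\sqrt T}\int_0^Tw_T(t)\eps(t)\,dt,\qquad
J_T=\frac1T\int_0^Tw_T(t)w_T(t)'\,dt .  \label{zeta}
\end{equation}
We need three conditions.

\medskip
\textbf{R1.} There is $\delta>0$ such that, for all large $T$, all
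$|v|\le\delta$ and all $t\in[0,T]$, the point $\theta+L_Tv$ lies in the set
over which $Q_T$ is minimized, $h$ is twice differentiable in $v$, and
\[
|\nabla h(t,v)|\le K,\qquad|\nabla^2h(t,v)|\le K,\qquad
\|\nabla^2h(v)-\nabla^2h(0)\|\le K|v| .
\]

\textbf{R2.} $J_T$ converges to an invertible matrix $J$.

\medskip
\textbf{C.} $\hat v_T\toP0$.

\begin{theorem}\label{lin}
If \textbf{A1}--\textbf{A4}, \textbf{R1}, \textbf{R2} and \textbf{C} hold, then
$\sqrt T\,\hat v_T=J^{-1}\zeta_T+o_P(1)$.
\end{theorem}

\begin{proof}
With probability tending to one, $|\hat v_T|<\delta$. On this event $v=\hat v_T$
solves the normal equations
\[
\langle\eps,\nabla h(v)\rangle=\langle h(v)-h(0),\nabla h(v)\rangle .
\]
By \textbf{R1} and Taylor's formula, the right side is $J_Tv+O(|v|^2)$. Also
$\|\nabla h(v)-w_T-\nabla^2h(0)v\|\le K|v|^2$, so the left side is
\[
T^{-1/2}\zeta_T+\langle\eps,\nabla^2h(0)\rangle v+O(\|\eps\|\,|v|^2).
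\]
By \eqref{var}, $\zeta_T=O_P(1)$ and
$\langle\eps,\nabla^2h(0)\rangle=O_P(T^{-1/2})$, while $E\|\eps\|^2=r(0)$.
In view of \textbf{R2} and \textbf{C}, the vector $u_T=\sqrt T\,\hat v_T$
therefore satisfies
\[
|u_T-J^{-1}\zeta_T|\le o_P(1)\,|u_T|
\]
with probability tending to one. This gives first $u_T=O_P(1)$, and then the
assertion.
\end{proof}

\section{Central limit theorem}

The next result holds for arbitrary bounded weights.

\begin{theorem}\label{clt}
Assume \textbf{A1}--\textbf{A4}. Let $w_T:[0,T]\to\R^q$ be non-random measurable
functions with $|w_T|\le K$, and define $\zeta_T$ by \eqref{zeta}. If
$\cov\zeta_T\to\Sigma$ as $T\to\infty$, then $\zeta_T\Rightarrow N(0,\Sigma)$.
\end{theorem}

\begin{proof}
By taking linear combinations of the coordinates, it suffices to show for $q=1$
that
\begin{equation}
Ee^{i\zeta_T}-e^{-E\zeta_T^2/2}\longrightarrow0 .  \label{cf}
\end{equation}
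Fix $n$. Starting with a block at $0$, divide $[0,T]$ alternately into blocks
$I_1,I_2,\dots$ of length $n^2$ and gaps of length $n$; the last piece may be
shorter. The gaps have total length at most $T/n$. Put
\[
X_l=\frac1{\sqrt T}\int_{I_l}w_T(t)\eps_n(t)\,dt,\qquad V_T=\sum_lX_l .
\]
Then $\sqrt T(\zeta_T-V_T)$ is the integral of $w_T(\eps-\eps_n)$ over the
blocks plus the integral of $w_T\eps$ over the gaps. By \eqref{var}, for all $T$,
\begin{equation}
\big(E(\zeta_T-V_T)^2\big)^{1/2}\le
K\|r_n\|_1^{1/2}+K(\|r\|_1/n)^{1/2}=:\delta_n,  \label{close}
\end{equation}
and $\delta_n\to0$ by Lemma~\ref{approx}.

For fixed $n$, the $O(T)$ variables $X_l$ are independent and centred, and
$EX_l^4=O(T^{-2})$ uniformly in $l$. So $\sum_lEX_l^4\to0$, and $EV_T^2$ is
bounded. Lyapunov's theorem, applied along subsequences on which $EV_T^2$
converges, gives $Ee^{iV_T}-e^{-EV_T^2/2}\to0$; the case of limit variance zero
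is trivial.

By \eqref{close}, the standard deviations of $\zeta_T$ and $V_T$ differ by at
most $\delta_n$. The functions $e^{iy}$ and $e^{-y^2/2}$ are $1$-Lipschitz, so
the modulus of the left side of \eqref{cf} has upper limit at most $2\delta_n$.
Let $n\to\infty$.
\end{proof}

Before turning to \eqref{trig}, we record the consequence for general
regression functions; it is not needed in Section~6. Let
$g_j=\partial g/\partial\theta_j$, $d_{jT}^2=\int_0^Tg_j^2(t,\theta)dt$ and
$d_T=\diag(d_{jT})_{j=1}^q$. Define the matrix measure $\mu_T$ by
\[
\mu_T^{jl}(d\lambda)=
\frac{g_T^j(\lambda)\overline{g_T^l(\lambda)}}{2\pi d_{jT}d_{lT}}\,d\lambda,
\qquad g_T^j(\lambda)=\int_0^Te^{i\lambda t}g_j(t,\theta)\,dt .
\]

\begin{theorem}\label{general}
Assume \textbf{A1}--\textbf{A4} and take $L_T=\sqrt T\,d_T^{-1}$. Suppose that
$\mu_T$ converges weakly to $\mu$, and put $\Sigma=2\pi\int f_\eps\,d\mu$ and
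$J=\mu(\R)$.
\begin{itemize}
\item[(a)] If $|w_T|\le K$, then
$d_T^{-1}\int_0^T\nabla_\theta g(t,\theta)\eps(t)\,dt\Rightarrow N(0,\Sigma)$.
\item[(b)] If \textbf{R1} and \textbf{C} hold and $J$ is invertible, then
$d_T(\hat\theta_T-\theta)\Rightarrow N(0,J^{-1}\Sigma J^{-1})$.
\end{itemize}
\end{theorem}

\begin{proof}
The vectors in (a) and (b) are $\zeta_T$ and $\sqrt T\,\hat v_T$. By
Plancherel's identity, $J_T=\mu_T(\R)\to J$. Since $f_\eps$ is bounded and
continuous, $\cov\zeta_T=2\pi\int f_\eps\,d\mu_T\to\Sigma$. Apply
Theorems~\ref{clt} and~\ref{lin}.
\end{proof}

\begin{remark}
Parts (a) and (b) contain Theorems 4 and 5 of ILRZ. Their \textbf{B6} is the
convergence of $\mu_T$, the first inequality of \textbf{B3} bounds $w_T$,
\textbf{B4} makes $J$ invertible, and \textbf{C} is the same as here. As for
\textbf{R1}, condition \textbf{B1} is the differentiability, and \textbf{B2}
makes $L_T$ bounded, so that $\theta+L_Tv\in\Theta$ for small $v$. The three
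bounds in \textbf{R1} are the three inequalities of \textbf{B5}, the second of
them multiplied by the last inequality of \textbf{B3}.
\end{remark}

\section{Asymptotic normality of the LSE in trigonometric regression}

We can now prove the main theorem.

\begin{theorem}\label{main}
Assume \textbf{A1}--\textbf{A4}, and let $\hat\theta_T$ be the LSE in the sense
of Walker for the model \eqref{model}, \eqref{trig}. Then, as $T\to\infty$,
\[
\Big(T^{1/2}(\hat A_k-A_k),\ T^{1/2}(\hat B_k-B_k),\
T^{3/2}(\hat\varphi_k-\varphi_k)\Big)_{k=1}^N
\Longrightarrow N\big(0,\diag(\Gamma_k)_{k=1}^N\big),
\]
with the positive definite blocks
\begin{equation}
\Gamma_k=\frac{4\pi}{A_k^2+B_k^2}\sum_{j=m}^\infty\frac{C_j^2}{j!}
f^{(*j)}(\varphi_k)
\begin{pmatrix}
A_k^2+4B_k^2&-3A_kB_k&-6B_k\\
-3A_kB_k&4A_k^2+B_k^2&6A_k\\
-6B_k&6A_k&12
\end{pmatrix}.  \label{gamma}
\end{equation}
\end{theorem}

\begin{proof}
Take $L_T=\diag(1,1,T^{-1},\dots,1,1,T^{-1})$. The vector in the statement is
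then $\sqrt T\,\hat v_T$, and condition \textbf{C} is Theorem~\ref{cons}. The
coordinate $v_{3k}$ enters $h(t,v)$ only through the phase
$\varphi_kt+v_{3k}t/T$. So the derivatives of $h$ in $v$ up to order three are
uniformly bounded for $|v|\le1$ and $0\le t\le T$. The sets $S_T$ are open and
non-decreasing, so for large $T$ they contain a fixed neighbourhood of the true
frequency vector. Hence \textbf{R1} holds.

The $k$th block of $w_T(t)$ is
\[
\Big(\cos\varphi_kt,\ \sin\varphi_kt,\
\frac tT(B_k\cos\varphi_kt-A_k\sin\varphi_kt)\Big)'
=\re\big(p_k(t/T)e^{i\varphi_kt}\big),
\]
where $p_k(s)=(1,\,-i,\,s(B_k+iA_k))'$. Extend $w_T$ by zero outside $[0,T]$,
and put
\[
M_T(u)=\frac1T\int w_T(t+u)w_T(t)'\,dt,\qquad
P_k=\frac12\int_0^1p_k(s)\overline{p_k(s)}{}'\,ds .
\]
The matrices $M_T(u)$ are uniformly bounded. For a polynomial $p$ and
$\lambda\ne0$ we have $T^{-1}\int_0^Tp(t/T)e^{i\lambda t}dt\to0$. Since the
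$\varphi_k$ are positive and distinct, it follows that
$M_T(u)\to\diag\big(\re(e^{i\varphi_ku}P_k)\big)_{k=1}^N$ for each fixed $u$.
In particular $J_T=M_T(0)\to J=\diag(J^{(k)})_{k=1}^N$, where
\[
J^{(k)}=\re P_k=\frac12
\begin{pmatrix}
1&0&B_k/2\\
0&1&-A_k/2\\
B_k/2&-A_k/2&(A_k^2+B_k^2)/3
\end{pmatrix}.
\]
The leading minors of $2J^{(k)}$ are $1$, $1$ and $(A_k^2+B_k^2)/12$. So $J$ is
positive definite and \textbf{R2} holds. By dominated convergence and
\eqref{sd},
\[
\cov\zeta_T=\int_\R r(u)M_T(u)\,du\longrightarrow
\Sigma=\diag\big(2\pi f_\eps(\varphi_k)J^{(k)}\big)_{k=1}^N .
\]
Theorems~\ref{lin} and~\ref{clt} give
$\sqrt T\,\hat v_T\Rightarrow N(0,J^{-1}\Sigma J^{-1})$. The blocks of the limit
covariance are $2\pi f_\eps(\varphi_k)(J^{(k)})^{-1}$. They are positive
definite by \eqref{sd}, and inverting $J^{(k)}$ gives \eqref{gamma}.
\end{proof}

\begin{remark}\label{misprint}
The arXiv text of ILRZ has $A_k^2+B_k^2$ in the first two diagonal positions of
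the matrix in \eqref{gamma}. This must be a misprint: for $A_k=1$, $B_k=0$ that
matrix has the principal minor $12-36<0$, so it cannot be a covariance. The
matrix in \eqref{gamma} has the classical form found by Walker (1971, 1973).
\end{remark}

\section{Final comments}

A fourth moment was needed only for the approximating processes $\eps_n$. If
merely $EG^2(\xi(0))<\infty$, take $\eps_n=G_n(\xi_n)$, where $G_n$ is the $n$th
partial sum of the Hermite series of $G$. In the last three terms of \eqref{rn},
$\Psi$ is then replaced by its $n$th partial sum. These sums converge to $\Psi$
uniformly on $[-1,1]$ and are bounded in modulus by $\Psi(1)|\rho|^m$. So
Lemma~\ref{approx}, and with it all five theorems, holds under a second moment
alone.

Since $f_\eps$ is continuous, $\Gamma_k$ is a continuous function of
$(A_k,B_k,\varphi_k)$. By Theorem~\ref{cons}, substituting the LSE gives a
consistent estimate of $\Gamma_k$, which is Theorem~7 of ILRZ. Their auxiliary
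Theorems 2 and 3, on uniform linearization and uniqueness, are neither used nor
reproved here. Their conjecture on asymptotic normality for $\alpha m\le1$ is
not addressed.

\end{document}
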